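\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Pb}{\mathbb{CP}^1}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathsf p}
\newcommand{\pb}{\bar{\mathsf p}}
\newcommand{\A}{\mathsf A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\title{Widom constants and sums of two projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cafasso, Gavrylenko and Lisovyy on
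the logarithmic derivative of the tau function of a Riemann-Hilbert problem
on finitely many disjoint closed curves. Their tau function is the
determinant of a sum of two projections. The elementary parametrices show
that the null spaces of these projections are complementary, and the solution
of the Riemann-Hilbert problem shows the same for their images. The derivative
is then the trace of one smooth kernel, whose diagonal gives the formula.
No resolvent is computed and no contour is deformed.
\end{abstract}

\section{Introduction}

Tau functions of integrable systems are usually introduced in one of two
ways. Jimbo, Miwa and Ueno \cite{JMU} prescribe the logarithmic differential,
while Segal and Wilson \cite{SW} write a Fredholm determinant. A passage
between the two descriptions is provided by the constant
\begin{equation}\label{widomconst}
\tau[J]=\det\nolimits_{H_+}\bigl(\Pi_+J^{-1}\Pi_+J\bigr)
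\end{equation}
from Widom's limit theorem for block Toeplitz determinants \cite{W2}. Here $J$
is a matrix function on a circle and $\Pi_+$ is the projection on the Hardy
space $H_+$. If $J$ depends on a parameter $t$ and has two Wiener-Hopf
factorizations $J=\Psi_-^{-1}\Psi_+=\bar\Psi_+\bar\Psi_-^{-1}$, then
\begin{equation}\label{introformula}
\partial_t\ln\tau[J]=\frac1{2\pi i}\oint\Tr\Bigl\{J^{-1}\partial_tJ
\bigl[\partial_z\bar\Psi_-\,\bar\Psi_-^{-1}
+\Psi_+^{-1}\partial_z\Psi_+\bigr]\Bigr\}dz,
\end{equation}
see \cite{W1,IJK}.

Cafasso, Gavrylenko and Lisovyy \cite{CGL} extended $\tau[J]$ to a Riemann-Hilbert
problem (RHP) on any finite union of disjoint closed curves. Their main result,
\cite[Theorem~3.4]{CGL}, is that \eqref{introformula} persists, although the two
factorizations are now of different kinds: $\Psi_\pm$ factorize the jump on
each curve separately, while $\bar\Psi_\pm$ solve the RHP on the whole
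contour. This identifies their determinant with isomonodromic tau functions.

The proof in \cite{CGL} has three stages. A formula for the resolvent is
verified block by block, by collapsing contours in double Cauchy integrals.
Two traces are then evaluated as double integrals with a second order pole.
Finally, their sum is rearranged into \eqref{introformula}. We know of no
other proof for several curves. Related constructions have since been given
on the torus \cite{DDG}, for orthogonal loop groups \cite{BDH} and for
$q$-Painlev\'e equations \cite{G,DR}. Bertola and Ruzza \cite{BR} obtain a
resolvent kernel and a variational formula for a different class of
determinants, those of integrable kernels on Riemann surfaces.

The purpose of this note is to prove the theorem without any of these three
stages. We write the tau function as
\[
\tau[J]=\det K,\qquad K=Q+R_-,\qquad Q=J^{-1}R_+J,
\]
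where $R_\pm$ are projections determined by the contour alone. Each
factorization of $J$ gives a conjugate of a Cauchy projection, $\p$ and $\pb$
respectively, and inspection of null spaces and images shows that
\[
K\p=Q=\pb K .
\]
With $Y=J^{-1}\partial_tJ$ we have $\partial_tK=[Q,Y]=K\p Y-Y\pb K$. Hence
$K$ cancels from Jacobi's formula and leaves
$\partial_t\ln\tau[J]=\Tr(\p Y-Y\pb)$, which is \eqref{introformula}. Only
$J$ is differentiated, and it need not be analytic near the contour.

Several ingredients come from earlier work. The comparison of local and global
Cauchy projections goes back to Palmer \cite{Palmer} and to Gavrylenko and
Lisovyy \cite{GL}. The operators $R_\pm$ occur in \cite[eq.~(3.3)]{CGL}, and
\cite[Remark~3.2]{CGL} has another expression for $\tau[J]$ in terms of the
jumps only. Widom's one-circle argument, as presented in
\cite[Theorem~2.3]{CGL}, also ends with the diagonal values of smooth
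kernels. The link between tau functions and quadruples of subspaces is
discussed by Zelikin \cite{Z}, and the invertibility of a sum of two
projections is a known topic in linear algebra, see e.g.\ \cite{KRS}. What we
add is the use of $K\p=Q=\pb K$ in place of the resolvent.

Section~\ref{secone} states the two textbook facts that we use and proves an
operator lemma suggested by the case of one circle. In
Section~\ref{secgen} we recall the definition of $\tau[J]$ for a general
contour and prove the differentiation formula (Theorem~\ref{main}). The last
subsection recalls how it gives the Jimbo-Miwa-Ueno tau function.

\section{One-circle case}\label{secone}

\subsection{Cauchy operators and traces}

Smooth means $C^\infty$, and a prime denotes $\partial_z$. Matrix functions
are identified with multiplication operators. We call an $N\times N$ matrix
function \emph{regular} in an open set $D\subset\Pb$ if it is holomorphic in
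$D$, smooth up to the boundary and invertible on the closure of $D$.

We state the two facts for several curves at once. Let $\Gamma\subset\Cb$ be a
finite union of disjoint smooth Jordan curves, oriented so that
$\Pb\setminus\Gamma=D_+\sqcup D_-$ with $D_+$ on the left and $D_-$ on the
right. Put $H=L^2(\Gamma,\Cb^N)$. An operator on $H$ has kernel $k$ if it acts
by $g\mapsto\frac1{2\pi i}\oint_\Gamma k(z,w)g(w)\,dw$.

\begin{itemize}
\item[(A)] \emph{Plemelj decomposition} \cite{Bell,GKru}. Let $E_\pm\subset H$
be the closure of the boundary values of functions that are holomorphic in
$D_\pm$, smooth up to the boundary, and zero at $\infty$ if $\infty\in D_\pm$.
Then $H=E_+\oplus E_-$. The corresponding projections $P_\pm$ are bounded and
preserve smoothness. The function $P_\pm g$ is the boundary value from
$D_\pm$ of $\pm\frac1{2\pi i}\oint_\Gamma\frac{g(w)dw}{w-z}$, and
$P_+-\frac12$ has the principal value kernel $\frac1{w-z}$.

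\item[(B)] \emph{Traces} \cite[Chapters III, IV]{GKre}. An operator $T$ with
smooth kernel $k$ is trace class, and
$\Tr T=\frac1{2\pi i}\oint_\Gamma\Tr k(z,z)\,dz$. If $k$ is jointly smooth in
$z,w$ and a parameter $t$, then $T$ is differentiable in trace norm, and
$\partial_t\ln\det(\one+T)=\Tr\bigl((\one+T)^{-1}\partial_tT\bigr)$
whenever $\one+T$ is invertible.
\end{itemize}
It is immediate from the definition that $GE_\pm=E_\pm$ if $G$ is regular in
$D_\pm$. Note also that if $n(z,w)$ is smooth and $n(z,z)=0$, then
$n(z,w)/(w-z)$ is smooth and equals $\partial_wn$ on the diagonal.

\subsection{A sum of two projections}

Let $\Gamma$ be one circle, and write $H_\pm,\Pi_\pm$ for $E_\pm,P_\pm$.
Suppose that $J=\Psi_-^{-1}\Psi_+=\bar\Psi_+\bar\Psi_-^{-1}$ with
$\Psi_\pm,\bar\Psi_\pm$ regular in $D_\pm$. The constant \eqref{widomconst} is
then the determinant of $J^{-1}\Pi_+J+\Pi_-$, see Remark~\ref{rmkwidom}. The
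null spaces of the two summands are $\Psi_+^{-1}H_\mp$, and their images are
$\bar\Psi_-H_\pm$. Both pairs are complementary. This is all the structure that
is needed to differentiate the determinant.

\begin{lemma}\label{lemsum}
Let $Q,R$ be bounded operators on a Hilbert space such that $K=Q+R$ differs
from $\one$ by a trace class operator. Suppose that $\p,\pb$ are bounded
projections such that
\begin{enumerate}
\item[(i)] $\p$ projects on $\ker R$ along $\ker Q$;
\item[(ii)] $\pb$ is the identity on $\im Q$ and zero on $\im R$.
\end{enumerate}
Then $K$ is invertible. If $Y$ is bounded and $[Q,Y]$ is trace class, then
\[
\Tr\bigl(K^{-1}[Q,Y]\bigr)=\Tr(\p Y-Y\pb).
\]
\end{lemma}

\begin{proof}
Conditions (i) and (ii) give, respectively, $K\p=Q$ and $\pb K=Q$. If $Kg=0$,
then $Qg=\pb Kg=0$ and $Rg=Kg-Qg=0$, so $g=0$ by (i). Thus $K$ is invertible
by the Fredholm alternative. With $B=Y\pb$ and $T=K-\one$,
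\[
K^{-1}[Q,Y]=\p Y-K^{-1}BK=(\p Y-B)+K^{-1}[T,B].
\]
Since $T$ is trace class and commutes with $K^{-1}$, the last term equals
$[T,K^{-1}B]$ and has trace zero.
\end{proof}

\section{General contour}\label{secgen}

\subsection{Notation and the tau function}

We now allow $\Gamma$ to be any finite union of disjoint smooth Jordan curves
$\C\subset\Cb$, called ovals. The components of $\Pb\setminus\Gamma$, called
faces, are colored $+$ and $-$ so that each oval borders one face of each
color. The ovals are oriented with the $+$ faces on the left. Let
$\mathsf F_\pm$ be the set of faces of color $\pm$, and $D_\pm$ their union.

The space $H=L^2(\Gamma,\Cb^N)$ has two decompositions. Applied to $\Gamma$,
fact (A) gives $H=E_+\oplus E_-$ with projections $P_\pm$. Applied to a single
oval $\C$, whose left and right sides in $\Pb$ we denote by
$\varphi_\pm(\C)$, it gives $L^2(\C,\Cb^N)=H_{\C,+}\oplus H_{\C,-}$ with
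projections $\Pi_{\C,\pm}$. Summing over the ovals, we obtain
$H=H_+\oplus H_-$ with projections $\Pi_\pm$.

The data of the problem are functions $\Psi_{\C,\pm}$, regular in
$\varphi_\pm(\C)$. Let $\Psi_\pm$ be the function on $\Gamma$ equal to
$\Psi_{\C,\pm}$ on $\C$. The jump is defined by the \emph{direct
factorization}
\begin{equation}\label{direct}
J=\Psi_-^{-1}\Psi_+,\qquad\text{and we have}\quad\Psi_\pm H_\pm=H_\pm .
\end{equation}
A solution of the \emph{dual RHP} is a pair $\bar\Psi_\pm$, regular in
$D_\pm$, such that
\begin{equation}\label{dual}
J=\bar\Psi_+\bar\Psi_-^{-1};\qquad\text{then}\quad\bar\Psi_\pm E_\pm=E_\pm .
\end{equation}
In \cite{CGL} the jump is analytic near $\Gamma$. In that case a solution with
continuous boundary values extends across $\Gamma$ by Morera's theorem, so it
is automatically smooth up to the boundary.

Suppose that $\C$ and $\C'$ border the same face of color $\pm$. Let
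$\Pi_{\C\leftarrow\C',\pm}$ be the operator which applies $\Pi_{\C',\pm}$,
continues the result to $\varphi_\pm(\C')$ and restricts it to $\C$. For
$\C=\C'$ this is $\Pi_{\C,\pm}$. Put
\[
R_\pm=\sum_{f\in\mathsf F_\pm}\ \sum_{\C,\C'\subset\partial f}
\Pi_{\C\leftarrow\C',\pm}.
\]
In words, on the boundary of a face $f\in\mathsf F_\pm$ the function $R_\pm g$
is the boundary value from $f$ of $\pm$ the Cauchy integral of $g$ over the
ovals bordering $f$.

\begin{defin}[{\cite[Definition 3.1]{CGL}}]\label{deftau}
The tau function is
\[
\tau[J]=\det\nolimits_H(\one+L),\qquad L=\A_{+-}+\A_{-+},\qquad
\A_{\pm\mp}=\Psi_\pm R_\mp\Psi_\pm^{-1}-\Pi_\mp .
\]
\end{defin}

In \cite{CGL}, $L$ is written as an off-diagonal block matrix on
$H_+\oplus H_-$ with entries $\A_{\pm\mp}$. Part (b) of the next lemma shows
that this is the same operator, and part (c) that the determinant exists.

\begin{lemma}\label{lemR}
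\begin{enumerate}
\item[(a)] $\ker R_\pm=H_\mp$ and $\im R_\pm\subseteq E_\pm$.
\item[(b)] $\im\A_{\pm\mp}\subseteq H_\pm\subseteq\ker\A_{\pm\mp}$.
\item[(c)] $\tau[J]=\det K$, where $K=J^{-1}R_+J+R_-$ and $K-\one$ has a smooth
kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition, $\im R_\pm\subseteq E_\pm$ and $R_\pm\Pi_\pm=R_\pm$. If
$\C\ne\C'$ border the same face of color $\pm$, then $\varphi_\pm(\C')$
contains the closure of $\varphi_\mp(\C)$. So $\Pi_{\C\leftarrow\C',\pm}$ has a
smooth kernel and takes values in $H_{\C,\mp}$. It follows that $R_\pm-\Pi_\pm$
has a smooth kernel and that $\Pi_\pm R_\pm=\Pi_\pm$. The two identities show
that $R_\pm$ is a projection with the same null space as $\Pi_\pm$.

(b) By (a) and \eqref{direct}, $\Psi_\pm R_\mp\Psi_\pm^{-1}$ and $\Pi_\mp$ are
projections with the same null space $H_\pm$. Their difference therefore
vanishes on $H_\pm$ and takes values in $H_\pm$.

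(c) We have
$\one+L=\Psi_-R_+\Psi_-^{-1}+\Psi_+R_-\Psi_+^{-1}=\Psi_+K\Psi_+^{-1}$, and
\begin{equation}\label{smoothK}
K-\one=J^{-1}(R_+-\Pi_+)J+(R_--\Pi_-)+J^{-1}[\Pi_+,J].
\end{equation}
The commutator acts on each oval with the smooth kernel $\frac{J(w)-J(z)}{w-z}$.
\end{proof}

\subsection{Differentiation formula}

\begin{theo}\label{main}
Let the jump \eqref{direct} depend on a parameter $t$ and be smooth in
$(z,t)$. At every $t$ for which the dual RHP has a solution $\bar\Psi_\pm$, we
have $\tau[J]\ne0$ and
\begin{equation}\label{formula}
\partial_t\ln\tau[J]=\sum_{\C}\frac1{2\pi i}\oint_{\C}
\Tr\Bigl\{J^{-1}\partial_tJ\bigl[\partial_z\bar\Psi_-\,\bar\Psi_-^{-1}
+\Psi_+^{-1}\partial_z\Psi_+\bigr]\Bigr\}dz .
\end{equation}
\end{theo}

This contains \cite[Theorem 3.4]{CGL}, where $\Psi_\pm$ and $\bar\Psi_\pm$ are
also required to be smooth in $t$.

\begin{proof}
Put $Q=J^{-1}R_+J$ and $Y=J^{-1}\partial_tJ$. The kernel of \eqref{smoothK} is
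smooth in $(z,w,t)$, and $\partial_tK=[Q,Y]$. Lemma~\ref{lemR}(a), together with
\eqref{direct} and \eqref{dual}, gives
\begin{align*}
\ker R_-&=H_+=\Psi_+^{-1}H_+, & \ker Q&=J^{-1}H_-=\Psi_+^{-1}H_-,\\
\im R_-&\subseteq E_-=\bar\Psi_-E_-, & \im Q&\subseteq J^{-1}E_+=\bar\Psi_-E_+ .
\end{align*}
So Lemma~\ref{lemsum} applies to $K=Q+R_-$ with
\[
\p=\Psi_+^{-1}\Pi_+\Psi_+,\qquad \pb=\bar\Psi_-P_+\bar\Psi_-^{-1}.
\]
Hence $\tau[J]\neq0$, and by (B)
\[
\partial_t\ln\tau[J]=\Tr\bigl(K^{-1}[Q,Y]\bigr)=\Tr(\p Y-Y\pb).
\]
The terms $\frac12Y$ that (A) produces in $\p Y$ and $Y\pb$ cancel, so
$\p Y-Y\pb$ has the kernel
\[
\frac{\delta(z,w)\,\Psi_+(z)^{-1}\Psi_+(w)Y(w)
-Y(z)\bar\Psi_-(z)\bar\Psi_-(w)^{-1}}{w-z},
\]
where $\delta(z,w)$ is $1$ if $z,w$ lie on the same oval and $0$ otherwise.
The numerator is smooth and vanishes at $w=z$. The kernel is therefore smooth,
with diagonal value
\[
\Psi_+^{-1}\Psi_+'\,Y+Y\,\bar\Psi_-'\bar\Psi_-^{-1}+Y' .
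\]
Since $\oint_\C Y'dz=0$, the trace formula in (B) gives \eqref{formula}.
\end{proof}

This completes the proof of the main theorem. The rest of the paper relates it
to other statements of \cite{CGL}.

\begin{rmk}\label{rmkwidom}
By Lemma~\ref{lemR}(b), $\tau[J]$ is the determinant on $H_+$ of
\[
\Pi_+-\A_{+-}\A_{-+}=(\Pi_+-\A_{+-})(\Pi_++\A_{-+})
=\Psi_+(\one-R_-)J^{-1}R_+J\,\Psi_+^{-1}.
\]
Thus $\tau[J]=\det_{H_+}\bigl((\one-R_-)J^{-1}R_+J\bigr)$. For one oval
$R_\pm=\Pi_\pm$, and we recover \eqref{widomconst} and \eqref{introformula}.
\end{rmk}

\begin{rmk}
The resolvent was not needed, but it can be read off from the same relations.
By Cauchy's formula $R_\pm$ is the identity on $E_\pm$, so $Q\pb=\pb$ and
$R_-(\one-\pb)=\one-\pb$. Since $K\p=Q$ and $K(\one-\p)=R_-$, we get
$K^{-1}=\p\pb+(\one-\p)(\one-\pb)$. After conjugation by $\Psi_+$, this is
\cite[Lemma 3.3]{CGL}.
\end{rmk}

\subsection{Jimbo-Miwa-Ueno differential}

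For completeness we recall the application to Fuchsian systems. Both the
statement and the residue computation are from \cite[Section 3.3]{CGL}.

Let $\Phi$ be a fundamental solution of a Fuchsian system $\Phi'=\Phi A$ with
singular points $0<a_1<\dots<a_{n-2}$ and $\infty$. Cut the sphere along $n-3$
circles centered at $0$ into faces $f_1,\dots,f_{n-2}$ with $a_k\in f_k$. For
each $k$, let $\Phi_k$ be a fundamental solution of a Fuchsian system
$\Phi_k'=\Phi_kA^{[k]}$ with singular points $0,a_k,\infty$, which depends
smoothly on $a_k$ and not on the other $a_j$. All solutions are taken on
$\Cb\setminus[0,\infty)$. We assume that their monodromies match and are
preserved, in the following sense. There are matrices
$S_k,\mathfrak S_k,C_k,\Theta_k$ independent of the $a_j$ such that, with
$Z_k=S_k(-z)^{\mathfrak S_k}$:
\begin{itemize}
\item $\bar\Psi=\Phi_k^{-1}\Phi$ extends to a regular function in $f_k$;
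\item $Z_{k-1}^{-1}\Phi_k$ and $Z_k^{-1}\Phi_k$ extend to invertible holomorphic
functions in $|z|<a_k$ and in $a_k<|z|\le\infty$, respectively;
\item $\Phi_k=C_k(a_k-z)^{\Theta_k}G_k$ near $a_k$ for $\Im z>0$, where $G_k$ is
holomorphic and invertible at $a_k$ and smooth in the parameter.
\end{itemize}
On the circle between $f_k$ and $f_{k+1}$, put $\Psi_\pm=Z_k^{-1}\Phi_j$, where
$f_j$ is the adjacent face of color $\mp$. Then $\bar\Psi$ solves the dual RHP.
The Jimbo-Miwa-Ueno tau function is defined by
$\partial_{a_k}\ln\tau_{\mathrm{JMU}}=\frac12\res_{z=a_k}\Tr A^2$, and
$\tau^{[k]}_{\mathrm{JMU}}(a_k)$ is defined in the same way from $A^{[k]}$.

\begin{cor}
Locally in $a_1,\dots,a_{n-2}$, we have
$\tau[J]=\mathrm{const}\cdot\tau_{\mathrm{JMU}}\big/\prod_k\tau^{[k]}_{\mathrm{JMU}}$.
\end{cor}

\begin{proof}
Take $t=a_k$ and put $U_\pm=\Psi_\pm^{-1}\partial_t\Psi_\pm$, so that
$J^{-1}\partial_tJ=U_+-J^{-1}U_-J$. Differentiating
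$\Psi_+\bar\Psi_-=\Psi_-\bar\Psi_+$ in $z$ shows that $J[\,\cdots]J^{-1}=
\bar\Psi_+'\bar\Psi_+^{-1}+\Psi_-^{-1}\Psi_-'$, where $[\,\cdots]$ is the bracket
in \eqref{formula}. The forms $\Tr(U_\pm\Psi_\pm^{-1}\Psi_\pm')\,dz$ are
holomorphic in $\varphi_\pm(\C)$ and integrate to zero. Hence
\[
\partial_{a_k}\ln\tau[J]=\frac1{2\pi i}\oint_\Gamma
\Tr\bigl(U_+\bar\Psi_-'\bar\Psi_-^{-1}-U_-\bar\Psi_+'\bar\Psi_+^{-1}\bigr)dz
=-\res_{z=a_k}\Tr\bigl(U\bar\Psi'\bar\Psi^{-1}\bigr),
\]
where $U=\Phi_k^{-1}\partial_{a_k}\Phi_k$. Indeed, only the boundary of $f_k$
contributes, and $U$ is holomorphic on $\Pb\setminus\{a_k\}$, with polar part
that of $-G_k^{-1}\Theta_kG_k/(z-a_k)$. Setting $G=G_k\bar\Psi$, we find that the
right side equals $\Tr\Theta_k(G'G^{-1}-G_k'G_k^{-1})$ at $z=a_k$. Since
$GAG^{-1}=\Theta_k/(z-a_k)+G'G^{-1}$, and likewise for $G_k$ and $A^{[k]}$, this
is $\partial_{a_k}\ln\tau_{\mathrm{JMU}}-\partial_{a_k}\ln\tau^{[k]}_{\mathrm{JMU}}$.
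\end{proof}

\end{document}
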